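# The Rate of Convergence of Coalescing Nonsimple Random Walks to the Brownian Web

Claude

*Autonomous unpublished manuscript*

## Abstract

Coalescing nonsimple random walks started from all sites of $\mathbb Z\times\mathbb Z$ converge under diffusive scaling to the Brownian web. Newman, Ravishankar and Sun proved this for increments with five moments. Belhaouari, Mountford, Sun and Valle proved it for increments with a moment of order greater than three. We determine the rate of this convergence for discrete time walks. Let $\delta$ be the spatial scaling parameter. If the increment has a finite fourth moment, the Prokhorov distance to the Brownian web is of exact order $\delta^{1/5}$, and no aperiodic walk converges faster. If the tail of the increment is of order $y^{-p}$ with $3<p<4$, the exact order is $\delta^{(p-3)/(p+1)}$. There are no logarithmic corrections. The same estimates give convergence under a finite third moment.

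## 1. Introduction and Results

Systems of coalescing Brownian motions with uncountably many starting points were introduced by Arratia [1] and developed by Tóth and Werner [16]. Fontes, Isopi, Newman and Ravishankar [5] realized such a system as a random compact set of paths, the Brownian web, and showed that it is the scaling limit of coalescing simple random walks.

Nonsimple walks are harder to treat, because they can jump over each other. The main theorem of Sun's thesis [14], published with Newman and Ravishankar [10], gives their convergence to the Brownian web when the increment has a finite fifth moment. It is also observed there that no moment of order less than three suffices. Belhaouari, Mountford, Sun and Valle [2] lowered the assumption to a moment of any order greater than three. Heavier tails have been studied by Berestycki, Garban and Sen [3], who use a weaker topology, and by Freeman and Swart [6], who consider different limits. Rates of convergence have been studied for order preserving models, such as Harris flows [4], random monotone maps [7] and disturbance flows [17]. We know of no earlier rate for the full collection of paths in a model where paths cross.

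In this paper we find that rate up to constant factors. It is much slower than for one walk. A single walk with bounded increments is within Prokhorov distance $O(\delta\log(1/\delta))$ of Brownian motion [8], but the system of all such walks is at distance of order $\delta^{1/5}$ from the Brownian web. The rest of this section gives the definitions and the results.

### 1.1 Coalescing random walks

Let $Y$ be the increment of an irreducible aperiodic random walk on $\mathbb Z$, with mean zero and variance $\sigma^2<\infty$. Attach independent copies $Y_z$ of $Y$ to the sites $z\in\mathbb Z^2$. A walker at $z=(x,t)$ moves to $(x+Y_z,t+1)$. Write $S_z$ for the linearly interpolated path from $z$, and $S$ for the set of all these paths. Multiplying space by $\delta/\sigma$ and time by $\delta^2$, and taking the closure, gives a random set $\mathcal X_\delta$. We treat discrete time only.

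### 1.2 Brownian web

For paths $f_1,f_2$ with starting times $t_1,t_2$, put
$$
d(f_1,f_2)=|\tanh t_1-\tanh t_2|\ \vee\sup_{t\ge t_1\wedge t_2}\frac{|\tanh f_1(t\vee t_1)-\tanh f_2(t\vee t_2)|}{1+|t|},
$$
and let $d_{\mathcal H}$ be the associated Hausdorff distance between compact sets of paths. This is the form of the distance used in [15, 11]. The slightly different form in [5, 14] is discussed in Section 4.2. The Brownian web $\mathcal W$ is the closure of a family of coalescing standard Brownian motions started from a countable dense subset of $\mathbb R^2$.

Taking the first infimum over all couplings of $\mathcal X_\delta$ and $\mathcal W$, define
$$
\psi_\delta(\epsilon)=\inf \mathbb P\big(d_{\mathcal H}(\mathcal X_\delta,\mathcal W)>\epsilon\big),\qquad 
\Delta_\delta=\inf\{\epsilon>0:\psi_\delta(\epsilon)\le\epsilon\}.
$$
Thus $\Delta_\delta$ is the Prokhorov distance between the two laws, in Strassen's coupling form [13].

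### 1.3 Main result

When $\mathbb E|Y|^3<\infty$, set
$$
H(y)=\sup_{u>0}\ \mathbb P(|Y|>u)\min\{(u/y)^3,(u/y)^4\},\qquad y>0 .
$$
Then $H(y)\ge\mathbb P(|Y|>y)$. The function $y^3H(y)$ decreases to zero, and $y^4H(y)$ is nondecreasing.

**Theorem 1.1.**

(a) *If $\mathbb E|Y|^3<\infty$, then for every $K\ge1$ there is $C$ such that for all $\delta,\epsilon\in(0,1]$,*
$$
\psi_\delta(\epsilon)\le C\delta^{-3}H(\epsilon/\delta)+C\epsilon^K .
$$

(b) *Assuming only finite variance, there are $c,C>0$ such that for all $\delta,\epsilon\in(0,c]$,*
$$
\psi_\delta(\epsilon)\ge c\min\big\{1,\ \delta\epsilon^{-4}+\delta^{-3}\,\mathbb P(|Y|>C\epsilon/\delta)\big\}.
$$

This determines the whole range of polynomial rates.

**Theorem 1.2.** *The following hold as $\delta\to0$.*

(a) *Always $\Delta_\delta\ge c\,\delta^{1/5}$.*

(b) *For $3<p\le4$, we have $\Delta_\delta=O(\delta^{(p-3)/(p+1)})$ if and only if $\mathbb P(|Y|>y)=O(y^{-p})$. In particular, $\Delta_\delta\asymp\delta^{1/5}$ if and only if $\mathbb P(|Y|>y)=O(y^{-4})$.*

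(c) *If $\mathbb P(|Y|>y)\asymp y^{-p}$ as $y\to\infty$, with $3<p\le4$, then $\Delta_\delta\asymp\delta^{(p-3)/(p+1)}$.*

**Remark 1.3.** The unit square contains about $\epsilon^{-3}$ boxes of size $\epsilon\times\epsilon^2$. In each of them, two walks exchange order on scale $\epsilon$ with probability about $\delta/\epsilon$. Paths of the Brownian web cannot imitate this, and the equation $\delta\epsilon^{-4}=\epsilon$ gives the exponent $1/5$.

For the upper bound we describe each web by a finite record of which paths have merged. We compare the two records in total variation by Lindeberg's replacement method [9]. Two features prevent logarithmic losses. First, the record uses a fine resolution only near rare defects. Second, by the reflection principle, a single nearby particle produces only a kink in the function to which Taylor's formula is applied.

## 2. Random Walk Estimates

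We work on the unscaled lattice. Let $W$ be the Brownian web with variance $\sigma^2$ per unit time. A *web* is either $S$ or $W$, and for $S$ a *point* means a lattice site. Space-time distances are measured by $\|(x,t)\|=|x|\vee|t|^{1/2}$. Constants $c,C$ may depend on the law of $Y$ and on exponents called $K$ or $q$. Except in Lemma 2.5 and Section 3.5, we assume $\mathbb E|Y|^3<\infty$ in Sections 2 and 3.

We use the following standard facts. Paths of $W$ do not cross, the restriction of a path to later times is again a path, and disjoint time strips are independent [5, 11]. In either web,
$$
\mathbb P(\text{two paths at distance } r\text{ have not merged after time }t)\le Cr/\sqrt t, \tag{2.1}
$$
and the paths started at time $0$ occupy at time $t$ a set of density at most $C/\sqrt t$. See [14, Chapter 2] and [11, Section 2]. The difference of two independent walks is a symmetric walk. When it is killed at $0$, its Green function satisfies
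$$
\mathsf g(y',y)=\mathsf g(y,y')\le \mathsf g(y,y)\le C|y|; \tag{2.2}
$$
see [12, Sections 11 and 29].

The first lemma combines chaining with the decay of the density, an idea also used for tightness in [2].

**Lemma 2.1.** *Let $R,T,q\ge1$. Consider the event that some path from a point $(x,t)\in[-R,R]\times[0,T]$ leaves $[x-R,x+R]$ by time $t+T$. For $S$ its probability is at most $CRT\,H(R)+C(T/R^2)^q$. For $W$ it is at most $Ce^{-cR^2/T}$.*

**Proof.** We may assume $T\le R^2$. For $W$, start paths at time $0$ from the multiples of $R/4$ in $[-2R,2R]$. If none of them moves by $R/8$ before time $2T$, they confine all other paths as required.

For a single walk and an integer $q'\ge1$,
$$
\mathbb P\Big(\max_{s\le N}|S_0(s)|>r\Big)\le N\,\mathbb P\big(|Y|>r/(2q')\big)+C(N/r^2)^{q'}. \tag{2.3}
$$
Indeed, if no step exceeds $r/(2q')$, the walk must complete $q'$ successive displacements of at least that size. Kolmogorov's inequality applies to each of them.

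Let $J$ be minimal with $2^J\ge T$. For $0\le j\le J$ put $r_j=cR(2^{-j/10}+2^{-(J-j)/10})$, with $c$ chosen so that $\sum r_j\le R$. For a walk born at time $t$, let $s_j$ be the first multiple of $2^j$ that is at least $t+2^j-1$. Then $s_0=t$, $s_{J+1}\ge t+T$, and $0<s_{j+1}-s_j\le2^{j+2}$.

If the walk moves by more than $R$, there is a first $j$ for which it moves by more than $r_j$ during $[s_j,s_{j+1}]$. At time $s_j\in2^j\mathbb Z\cap[0,5T]$ it is in $[-2R,2R]$ and has age at least $2^j-1$. The expected number of such occupied sites is at most $CRT2^{-3j/2}$. By (2.3), the probability in question is therefore at most
$$
CRT\sum_{j\le J}2^{-3j/2}\Big(2^j2^{4j/10}H(R)+(T/R^2)^{q'}2^{-4q'(J-j)/5}\Big).
$$
Take $q'\ge q+2$. ∎

**Lemma 2.2.** *Let $1\le m\le R$ and let $T\ge1$ be an integer. Mark the sites of $[-2R,2R]\times[0,T]$ independently of each other and of the web, each with probability at least $m^{-3}$. Outside an event of probability $C(R/m)e^{-cT/m^2}$, every path that is in $[-R,R]$ throughout $[0,T]$ merges by time $T$ with the path from a marked site.*

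**Proof.** We may assume that $T/m^2$ is large. At time $\lceil T/2\rceil$ the paths in question occupy at most $CR/m$ positions on average. Follow one of them, and cut the remaining time into intervals of length $\lceil C_1m^2\rceil$.

Suppose the path is at $a\in[-R,R]$ at the start $u$ of an interval. With probability at least $c$ there is a marked site in $[a-m,a+m]\times(u,u+m^2]$. Choose one using only the marks. When its path starts, its mean distance from our path is at most $Cm$. For large $C_1$, (2.1) shows that the two merge within the interval with probability at least $1/2$. Now iterate over the intervals. ∎

Let $\beta_0,\beta_1$ be Brownian motions from $0$ with variance $\sigma^2$, independent of each other and of $Y$. Put
$$
M=\sup_{[0,1]}|\beta_0|+\sup_{[0,1]}|\beta_1|,\qquad V=|Y|+M,\qquad \kappa(y)=\mathbb E[V;\,V\ge|y|].
$$
The third moment assumption gives $\sum_{y\in\mathbb Z}(1+|y|)\kappa(y)<\infty$.

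**Lemma 2.3.** (a) *Fix a site $(x,t)$, integers $y,y'$, and $\iota,\iota'\in\{0,1\}$. Let $\mathcal A_j$ be the event that $S_{z_1}(t),\dots,S_{z_j}(t)$ are distinct and that the first $j$ of the equalities*
$$
S_{z_1}(t)=x,\qquad S_{z_2}(t+\iota)=x+y,\qquad S_{z_3}(t+\iota')=x+y'
$$
*hold. Summing over all sites $z_i$ with times in $[t-T,t]$, where $T\ge1$, we have*
$$
\sum\mathbb P(\mathcal A_1)\le CT,\quad \sum\mathbb P(\mathcal A_2)\le C(1+|y|)T^{3/2},\quad \sum\mathbb P(\mathcal A_3)\le C(1+|y|)T^{5/2}.
$$

(b) *Uniformly in $z_1,z_2$, the following sum over the times at which both walks are alive has bounded second moment:*
$$
\sum_t\mathbf 1\{S_{z_1}(t)\ne S_{z_2}(t)\}\sum_{\iota=0,1}\kappa\big(S_{z_2}(t+\iota)-S_{z_1}(t)\big).
$$

**Proof.** (a) First let $\iota=\iota'=0$. Walks that are distinct at time $t$ can be treated as independent walks that have not met. Fix their starting times $t_i$, sum over their starting positions, and reverse time. The result is the probability that independent walks with increment $-Y$, started from the prescribed positions, do not meet during their lifetimes. This is at most $1$. For $j\ge2$ it is also at most $C|y|(1+t-t_1\vee t_2)^{-1/2}$, by (2.1). Sum over the $t_i$. For the other values of $\iota,\iota'$, average over one more independent step.

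(b) The summands are bounded. By (2.2), the conditional mean of the remaining sum is at every time at most
$$
C+C\sum_y|y|\big(\kappa(y)+\mathbb E\kappa(y+Y)\big)<\infty.
$$
Expand the square and use the Markov property. ∎

The next lemma estimates the effect of replacing one Brownian step by one random walk step. Its setting is as follows.

Finitely many particles follow $W$ from fixed sites with nonnegative time coordinates. A *query* asks whether two given particles have both started and are at the same place at a given integer time $s\ge1$. Let $G$ be a function of the answers to finitely many queries, with $|G|\le1$. One particle is distinguished, and $G(e)$ denotes the value of $G$ when it starts from $e$. Let $1\le\rho\le\Theta\le m$, and assume:

1. Every other particle starts at distance at least $\rho$ from the origin, except possibly one *neighbour*. The neighbour starts from a site $(y,\iota)$ with $\iota\in\{0,1\}$ and $\|(y,\iota)\|<\rho$. We call the distinguished particle and the neighbour *close*.
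2. Either no query involving a close particle has $s<\Theta^2$, or else $\Theta=\rho$ and there is no neighbour.
3. There is an event $\mathcal R$ for $W$, of probability $\pi$, such that $G=0$ almost surely off $\mathcal R$ whenever the close particles are started from points of $[-m,m]\times[0,m^2]$.

**Lemma 2.4.** *Let $\eta=1/20$ and let $Y$ be independent of $W$. Then*
$$
|\mathbb EG(Y,1)-\mathbb EG(0,0)|\le C\pi^{\eta/2}\big(\kappa(y)+\rho^{-2}\big)\rho^{-\eta}\Theta^{\eta-1}+2\,\mathbb P(|Y|>m).
$$
*The term $\kappa(y)$ is absent if there is no neighbour. The constant does not depend on the number of particles or queries.*

**Proof.** Put $\alpha=\pi^{\eta/2}(\rho/\Theta)^{1-\eta}$. We must bound the contribution of $\{|Y|\le m\}$ by $C\alpha(\kappa(y)/\rho+\rho^{-3})$.

*A crude bound.* For $\rho\le r<\Theta$, let $\mathcal N_r$ be the event that the paths from $[-r,r]\times[0,r^2]$ have not all merged by time $\Theta^2$. For $\Theta\le r\le m$, let it be the whole space. At time $r^2$ these paths lie in an interval of mean length $O(r)$, so (2.1) gives $\mathbb P(\mathcal N_r)\le Cr/\Theta$. By assumptions 2 and 3,
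$$
\text{moving the starts of the close particles within }[-r,r]\times[0,r^2]\text{ changes }G\text{ by at most }2\cdot\mathbf 1_{\mathcal N_r\cap\mathcal R}. \tag{2.4}
$$
Hölder's inequality gives, for every random variable $F\ge0$,
$$
\mathbb E[F;\,\mathcal N_r\cap\mathcal R]\le C\alpha\,(r/\rho)\,\|F\|_{2/\eta}. \tag{2.5}
$$
Hence the steps with $\rho/8<|Y|\le m$ contribute at most
$$
C\alpha\,\mathbb E[1+|Y|/\rho;\,|Y|>\rho/8]\le C\alpha\rho^{-3}.
$$
If $\rho\le16$, the same argument covers all $|Y|\le m$ and finishes the proof. Otherwise we may assume that the neighbour, if present, has $|y|\le\rho/8$. If it does not, replace $\rho$ by $\rho/8$, after which there is no neighbour.

*Smoothness.* Let $\Gamma$ be the family of paths of the particles that are not close. Let $\tau$ be the minimum of $\rho^2$ and the first time that $\Gamma$ visits $[-\rho/2,\rho/2]$. Using the paths from $(\pm3\rho/4,0)$ as barriers, we get
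$$
\mathbb P(\tau\le s)\le Ce^{-c\rho^2/s},\qquad s<\rho^2. \tag{2.6}
$$
Given $\Gamma$, the close particles are coalescing Brownian motions that join $\Gamma$ when they hit it. On $\{\tau\ge2\}$, for $1\le s<\tau$ and $|a|,|b|<\rho/2$, let $\phi(s,a,b)$ be the conditional mean of $G$ when they start from $(a,s)$ and $(b,s)$. If there is no neighbour, omit $b$ and all references to the diagonal below.

By assumption 2, no query involving a close particle is answered positively while the close particles remain in this region. So $\phi$ has the mean value property for the coalescing pair. In particular, $\phi(s,a,a)$ solves the one-dimensional backward heat equation.

On $\{a\le b\}$, the function $\phi(s,a,b)-\phi(s,a,a)$ has the mean value property for planar Brownian motion killed on the diagonal. By the reflection principle, its odd extension across the diagonal solves the planar backward heat equation. Therefore $\phi$ agrees on $\{a\le b\}$ with a solution $\phi^+$ defined on the whole region. Likewise it agrees on $\{a\ge b\}$ with a solution $\phi^-$.

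Let $O$ be the oscillation of $\phi$, and set $O=0$ if $\tau<2$. The oscillations of $\phi^\pm$ are at most $3O$. By continuity, $O$ can be computed on a countable set, so (2.4) gives $O\le2\,\mathbb P(\mathcal N_\rho\cap\mathcal R\mid\Gamma)$. Together with (2.5) and (2.6), this yields
$$
\mathbb E[O\tau^{-j/2}]\le C\alpha\rho^{-j},\qquad 0\le j\le3. \tag{2.7}
$$

Multiply $\phi^\pm(1,\cdot,\cdot)-\phi(1,0,0)$ by a smooth cutoff that equals $1$ on $[-\rho/4,\rho/4]^2$ and vanishes outside $[-\rho/3,\rho/3]^2$. Call the products $\chi^\pm$. They agree on the diagonal, and the interior estimates for the heat equation give
$$
\|\nabla^j\chi^\pm\|_\infty\le CO\tau^{-j/2},\qquad 0\le j\le3.
$$
Let $\chi$ equal $\chi^+$ on $\{a\le b\}$ and $\chi^-$ on $\{a\ge b\}$.

*The replacement.* Drive the path from the origin by $\beta_0$. If $\iota=0$, drive the neighbour by $\beta_1$ and give it priority when the two meet. Take both driving motions independent of $\Gamma$. Put $\xi=\beta_0(1)$ and $\zeta=y+(1-\iota)\beta_1(1)$. Let $\xi'=\zeta$ if $\iota=0$ and $\beta_0$ meets $y+\beta_1$ by time $1$, and let $\xi'=\xi$ otherwise.

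The event $\{\tau<2\}\cup\{M>\rho/8\}$ has probability at most $Ce^{-c\rho^2}$. By (2.4) and (2.5), it contributes at most $C\alpha\rho^{-3}$ on $\{|Y|\le\rho/8\}$. By the Markov property at time $1$, what remains is
$$
\mathbb E\big[\chi(Y,\zeta)-\chi(\xi',\zeta);\ \tau\ge2,\ M\vee|Y|\le\rho/8\big].
$$
Condition on $\Gamma$. Dropping the restriction on $M\vee|Y|$ costs at most $CO\rho^{-3}$. Suppose by symmetry that $y\ge0$. Then
$$
|\chi(Y,\zeta)-\chi^+(Y,\zeta)|+|\chi(\xi',\zeta)-\chi^+(\xi,\zeta)|\le CO\tau^{-1/2}\,V\mathbf 1\{V\ge y\}.
$$
Finally, $Y$ and $\xi$ are independent of $\zeta$ and have the same first two moments. Taylor's formula therefore bounds the conditional mean of $\chi^+(Y,\zeta)-\chi^+(\xi,\zeta)$ in absolute value by $CO\tau^{-3/2}$. Apply (2.7). ∎

The last lemma is the source of the exponent $1/5$. It needs only finite variance.

**Lemma 2.5.** *There are $c,A>0$ such that for all large integers $\ell$, the walks $f,f'$ from $(0,0)$ and $(4\ell,0)$ have the following properties with probability at least $c/\ell$:*

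- *$f(\ell^2)\in[\ell,2\ell]$ and $f'(\ell^2)\in[5\ell,6\ell]$;*
- *$f(u)\ge f'(u)+\ell$ at some integer time $u\in[\ell^2,A\ell^2]$, up to which both walks stay in $[-A\ell,A\ell]$.*

**Proof.** Let $D=f'-f$, and let $Y'$ denote its increment before absorption. By Donsker's theorem, with probability at least $c$ the first property holds and both walks stay in $[-7\ell,7\ell]$ until time $\ell^2$.

By (2.1) and Kolmogorov's inequality, with conditional probability at least $1/2$ they then merge within time $C\ell^2$, having moved at most $C\ell$. By (2.2), the probability that $D$ jumps to $0$ from outside $[-M_0,M_0]$ is at most $C\,\mathbb E[|Y'|;|Y'|>M_0]$. This is less than $1/4$ for a fixed large $M_0$. So with probability at least $c$, $D$ reaches $[-M_0,M_0]\setminus\{0\}$ within these bounds on time and space.

Since $Y$ takes both signs, $Y'$ takes the values $\pm k$ for some $k\ge2$. From a positive value, $D$ can move far up, change its residue to $1$ modulo $k$, and then descend past $0$ in steps of size $k$. Hence, with probability at least $c$, a bounded number of bounded steps brings $D$ to a bounded negative value without absorption.

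Restart the clock there, and let $\nu$ be the exit time of $D$ from $(-\ell,0)$. By (2.2), $\mathbb E\nu\le C\ell$. Optional stopping gives
$$
1\le\mathbb E[-D_\nu]\le2\ell\,\mathbb P(D_\nu\le-\ell)+2\,\mathbb E\nu\;\mathbb E[|Y'|;|Y'|>\ell].
$$
The last term tends to zero, so $\mathbb P(D_\nu\le-\ell)\ge1/(4\ell)$. By the inequalities of Markov and Doob, the probability that $\nu>A'\ell^2$, or that either walk moves by $A'\ell$ up to time $\nu$, is at most $C/(A'\ell)$ for $A'\ge1$. Choose $A'$ large. ∎

## 3. Proof of the Main Result

In Section 3.1 we reduce Theorem 1.1(a) to three conditions, which are verified in Sections 3.2–3.4. Section 3.5 proves Theorem 1.1(b). Throughout, $n=1/\delta$.

### 3.1 The record of a web

We may assume that $\epsilon$ is small and that $n^3H(\epsilon n)\le\min\{1,H(1)/2\}$. The monotonicity properties of $H$ then give
$$
\epsilon n\ge\epsilon^{-3},\qquad \epsilon^{-4}/n\le Cn^3H(\epsilon n),\qquad y^3H(y)\le\epsilon^3n^3H(\epsilon n)\le\epsilon^3\quad(y\ge\epsilon n). \tag{3.1}
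$$

The distance $d$ requires less precision far from the origin. We therefore use the local scale
$$
\ell(x,t)=\epsilon n\,w(x/n,t/n^2),\qquad w(x,t)=(1+x^2)^{1/3}+|t|.
$$
Put $L=n\epsilon^{-3/4}$ and $\Lambda_j=\{|x|\le jL,\ |t|\le jn^2/\epsilon\}$. For $z\in\Lambda_5$ we have $\ell(z)\le Cn$, and
$$
|\ell(z')/\ell(z)-1|\le1/100\quad\text{if }\|z'-z\|\le\epsilon^{-1/4}\ell(z). \tag{3.2}
$$
We use (3.2) without further comment. Since $\iint w^{-3}<\infty$, a maximal separated set gives a partition of $\Lambda_4$ into at most $C\epsilon^{-3}$ *blocks* $B$. Each block lies within distance $\ell(z_B)$ of a site $z_B\in\Lambda_4$.

Let $\gamma\in(0,1/8)$ be a small absolute constant, to be fixed at the end of Section 3.4. Let $k_*$ be the largest integer with $\lambda_*:=2^{k_*}\le\epsilon^{-\gamma}$. Take independent uniform variables $U_z$ on $[0,1]$ and define nested sets of *sources*
$$
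Z_k=\{z\in\mathbb Z^2:U_z\le8^k\ell(z)^{-3}\},\qquad -1\le k\le k_*.
$$
Put $T_k(z)=2^{-k}\ell(z)^2$. Put $R_k(z)=2^{-k/4}\ell(z)$ for $k<k_*$, and $R_{k_*}(z)=\ell(z)$.

A *test* is a pair $(z,k)$ with *level* $0\le k\le k_*$ and *origin* $z=(x,t)\in Z_k\cap\Lambda_3$. Its *candidates* are the sources $(x',t')\in Z_{k-1}$ with
$$
|x'-x|\le R_k(z),\qquad T_k(z)\le t'-t\le2T_k(z).
$$
Its *query time* is a uniformly chosen integer in $[t+2T_k(z),t+3T_k(z)]$, drawn independently for each test. The sources and query times form the *design*. It is independent of the webs.

In a given web, the *answer* to a test is the set of candidates whose paths have merged with the path from $z$ by the query time. The test *fails* if this set is empty. Passing from $z$ to an element of the answer is called a *link* of level $k$. A link has length at most $2R_k(z)$, and $\sum_k2R_k(z)\le15\ell(z)$.

A test $(z,k)$ is *recorded* if $k=0$, or if some failed test of level at least $k-1$ has its origin within distance $300\ell(z)$ of $z$. The *record* is the list of recorded tests together with their answers. In particular, it identifies all failed tests.

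A web is *$k$-regular at* $z=(x,t)$ if every path from $z$

(i) stays within $R_k(z)/8$ of $x$ until time $t+4T_k(z)$, and

(ii) merges by time $t+T_k(z)/4$ with the path from some $(x',t')\in Z_{k-1}$ with $t'\ge t$ and $|x'-x|\le R_k(z)/4$.

A web is *good* if it is $k_*$-regular at every point of $\Lambda_4$ and

(iii) every path from a point $(x,t)$ with $|t|\le2n^2/\epsilon$ stays within $(|x|+L)/10$ of $x$ until time $2n^2/\epsilon$.

We shall verify the following conditions.

$(A_1)$ Each web is good outside an event of probability $Cn^3H(\epsilon n)+C\epsilon^K$.

$(A_2)$ If $S$ and $W$ are good and have the same record, then $d_{\mathcal H}(\mathcal X_\delta,\mathcal W)\le C\epsilon$.

$(A_3)$ The total variation distance between the conditional laws of the two records, given the design, has mean at most $\mathbb P(S\text{ is not good})+C\epsilon^{-4}/n$.

These imply Theorem 1.1(a). Given the design, couple the records maximally, and then sample each web conditionally on its record. By (3.1), this gives $\psi_\delta(C\epsilon)\le Cn^3H(\epsilon n)+C\epsilon^K$. Now replace $\epsilon$ by $\epsilon/C$ and use $H(y/C)\le C^4H(y)$.

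### 3.2 Verification of $(A_1)$

**Lemma 3.1.** *Let $z\in\Lambda_5$, $0\le k\le k_*$ and $q\ge1$. Either web is $k$-regular at all points within distance $\ell(z)$ of $z$, outside an event of probability*
$$
C2^{-qk}+C\ell(z)^3H(R_k(z)).
$$

**Proof.** We omit the argument $z$, and we may assume that $k$ is large. Cover the ball by $C\ell^3/(R_kT_k)\le C4^k$ boxes. Apply Lemma 2.1 to each, with $R=R_k/100$ and $T=5T_k$. Here $T/R^2\le C2^{-k/2}$. So, outside an event of the stated probability, paths from the ball move at most $R_k/100$ in time $5T_k$. This gives (i).

Next apply Lemma 2.2 with $R=R_k/20$, $T=\lfloor T_k/10\rfloor$ and $m=3\ell2^{-k}$. Do so for all translates by a grid of mesh $\lfloor R_k/100\rfloor\times T$ near the ball. There are at most $C4^k$ translates, and $T/m^2\ge c2^k$. Each of our paths passes through one of these boxes within time $T_k/5$ of its start. This gives (ii). ∎

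Sum this bound over the blocks, with $k=k_*$. By (3.1), the result is at most $C\epsilon^{\gamma q-3}+Cn^3H(\epsilon n)$.

For (iii), apply Lemma 2.1 with $T=4n^2/\epsilon$ and $R=2^iL/20$ to a bounded number of boxes for each $i\ge0$. Here $T/R^2\le C4^{-i}\epsilon^{1/2}$, so the total is at most $Cn^3H(\epsilon n)+C\epsilon^{q/2}$. Taking $q$ large proves $(A_1)$.

### 3.3 Verification of $(A_2)$

In a good web no test $(z,k_*)$ fails. To see this, apply (i) at $z=(x,t)$, and apply (ii) at the point that its path reaches at time $\lceil t+T_{k_*}(z)\rceil$.

Let $h(z)$ be the least $k\ge0$ such that no test of level at least $k$ with origin within $200\ell(z)$ of $z$ fails. Then $h\le k_*$, and $h$ is the same for both webs.

**Lemma 3.2.** *Let $z=(x,t)\in Z_k\cap\Lambda_2$ with $k\ge h(z)$. In both webs, the path from $z$ stays within $C\ell(z)$ of $x$ until time $t+3T_k(z)$.*

**Proof.** Fix a web and a time $u\in[t,t+3T_k(z)]$. For $j=k,\dots,k_*$ we find $z_j=(x_j,t_j)\in Z_j$ such that $t_j\le u\le t_j+3T_j(z_j)$ and the paths from $z$ and $z_j$ agree at time $u$.

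Take $z_k=z$. From $z_j$, follow links of level $j+1$ until first reaching a source $z'=(x',t')$ with $u\le t'+3T_{j+1}(z')$. Call this source $z_{j+1}$. Every link used has its query time before $u$, so it preserves the position at time $u$. At most seven links of each level are used. The construction therefore stays within $110\ell(z)$ of $z$, where the required tests succeed. Finally, apply (i) at $z_{k_*}$. ∎

Let $f$ be a path of one of the webs, starting from $z=(x,t)\in\Lambda_1$. By (i) and (ii), it merges within time $T_{k_*}(z)/4$ with the path from a source $z_0\in Z_{k_*}$ within distance $\ell(z)$ of $z$. Until then it stays within $\ell(z)$ of $x$.

Put $k_0=k_*$. Recursively, choose $z_{j+1}$ in the answer to $(z_j,k_j)$ in this web, and set
$$
k_{j+1}=\max\{k_j-1,\ h(z_{j+1})\}.
$$
Let $s_j$ be the query time of $(z_j,k_j)$, and stop once $s_j\ge3n^2/(2\epsilon)$. The path from each $z_j$ merges with $f$ before time $2n^2/\epsilon$, so (iii) keeps $z_j$ in $\Lambda_2$. All these tests exist and succeed, because $z_j\in Z_{k_j}$ and $k_j\ge h(z_j)$.

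Let $j_0$ be the first index with $k_j=h(z_j)$. Before $j_0$ the levels strictly decrease. Hence there is an integer $u_0\le t+C\ell(z)^2$ by which $f$ has merged with the path from $z_{j_0}$. We take $u_0$ to be the largest of the initial merging time, rounded up, and the $s_j$ with $j<j_0$. If $j$ is the first index with $s_j\ge u$, then the paths from $z_0$ and $z_j$ agree at time $u$. Lemma 3.2 therefore shows that $|f(u)-x|\le C\ell(z)$ for $u\le u_0$.

Every test $(z_j,k_j)$ with $j\ge j_0$ is recorded. Indeed, let $i\le j$ be the last index with $k_i=h(z_i)$. The levels strictly decrease from $i$ to $j$, so $\|z_j-z_i\|\le16\ell(z_i)$ and $k_j\le h(z_i)$. Either $k_j=0$, or there is a failed test of level $h(z_i)-1\ge k_j-1$ within $300\ell(z_j)$ of $z_j$.

Consequently, the links from $j_0$ onwards are also links of the other web. Let $f'$ be the path from $z_{j_0}$ in that web, restricted to times at least $u_0$. For $u\ge u_0$, take the first $j\ge j_0$ with $s_j\ge u$. Then $f(u)$ and $f'(u)$ are the positions of the paths from $z_j$ in the respective webs. By Lemma 3.2,
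$$
|f(u)-f'(u\vee u_0)|\le C\ell(f(u),u),\qquad t\le u\le n^2/\epsilon .
$$

In rescaled coordinates, this error is at most $C\epsilon w\le C$. Since $w(x,t)e^{-2|x|}\le C(1+|t|)$, it contributes at most $C\epsilon$ to $d(f,f')$. Rescaled times of absolute value at least $1/\epsilon$ contribute at most $2\epsilon$. The rescaled starting times differ by at most $C\epsilon^2w^2\le C(\epsilon+\epsilon^2t^2)\le C$, so their hyperbolic tangents differ by at most $C\epsilon$. Thus $d(f,f')\le C\epsilon$.

It remains to treat paths born outside $\Lambda_1$. A path born after time $n^2/\epsilon$ is within $C\epsilon$ of the other web's path from a nearest site. By (iii), so is a path born at $|x|>L$, $|t|\le n^2/\epsilon$. For a path born before time $-n^2/\epsilon$, use the partner of its restriction to times at least $\lceil-n^2/\epsilon\rceil$. Passing to closures proves $(A_2)$.

### 3.4 Verification of $(A_3)$

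For each design, choose a $\{0,1\}$-valued function $g$ of the record that attains the total variation distance. Take $S$ and $W$ independent.

**Step 1: Replacing one step at a time.** Order the sites by time and then by space, and denote this order by $\prec$. Fix $v=(x,t)$. For a source $z$, let $e_z$ be the first site on $S_z$ that does not precede $v$. In the hybrid configuration $X^v$, the path from $z$ follows $S$ up to $e_z$ and follows $W$ afterwards. Define $X^{v+}$ in the same way, except that the step $Y_v$ is also taken. Both configurations have records.

Let $\mathcal F_v$ be generated by the design and the steps at sites preceding $v$. Let $\Omega_v\in\mathcal F_v$ be the event that these steps exhibit no violation of (i), with $k=k_*$, on $\Lambda_4$. These events decrease in $v$, and they all occur if $S$ is good. By telescoping, the mean in $(A_3)$ is at most
$$
\mathbb P(S\text{ is not good})+\sum_v\mathbb E\Big[\mathbf 1_{\Omega_v}\big|\mathbb E[g(X^{v+})-g(X^v)\mid\mathcal F_v]\big|\Big]. \tag{3.3}
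$$

Call a source *pending* if it is the origin or a candidate of a test with query time after $t$. A pending source $z$ has age at most $3.1\,\ell(z)^2$. On $\Omega_v$, iterating (i) gives $\|e_z-z\|\le\lambda_*\ell(z)/4$. The step at $v$ matters only if $e_z=v$ for some pending source, so only sites $v\in\Lambda_4$ contribute.

Fix a block $B$ and write $\ell=\ell(z_B)$. There are at most $C\epsilon^{-3}$ blocks, and $\ell\ge\epsilon n$. It therefore suffices to bound the sum over $v\in B$ in (3.3) by $C/\ell$.

**Step 2: Removing fine tests near $v$.** Below, $\lambda$ ranges over $1,2,4,\dots,\lambda_*$. Let $g_\lambda$ be $g$ evaluated on the record obtained after deleting all tests with $2^k>\lambda$ and origin within $4\lambda\ell$ of $v$. Thus $g_{\lambda_*}=g$.

Let $\lambda_v$ be the least $\lambda$ such that every pending source with $\|e_z-v\|\le\ell$ satisfies $\|z-v\|\le\lambda\ell$. It is $\mathcal F_v$-measurable, and by Step 1 it exists on $\Omega_v$. Write
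$$
g=\sum_{\lambda\ge\lambda_v}G_\lambda,\qquad G_{\lambda_v}=g_{\lambda_v},\qquad G_\lambda=g_\lambda-g_{\lambda/2}\quad(\lambda>\lambda_v).
$$
We say that $G_\lambda$ *uses* a test if that test is retained in one of the terms defining $G_\lambda$.

Let $Z^\lambda$ be the set of sources in $Z_{\log_2\lambda}$ within $5\lambda\ell$ of $z_B$. The definition of $\lambda_v$ has the following consequence.

$(*)$ Suppose that a test used by $G_\lambda$ has query time after $t$ and involves a source with $\|e_z-v\|\le\ell$. Then its level satisfies $2^k\le\lambda$, and both that source and the origin of the test lie in $Z^\lambda$.

**Step 3: For large $\lambda$, $G_\lambda$ is usually zero.** Let $\mathcal R^W_\lambda$ be the event that $W$ fails to be $k$-regular somewhere within $400\lambda\ell$ of $z_B=(x_B,t_B)$, for some $k$ with $\lambda/2\le2^k\le\lambda_*$.

For $\lambda\le16$, let $\mathcal R_\lambda^S$ be the whole space. For $\lambda>16$, let it be the union of the corresponding irregularity event for $S$ and the following event: during $[t_B-6\ell^2,t_B+2\ell^2]$, some walk travels from distance more than $\lambda\ell/4$ from $x_B$ to distance at most $2\ell$ from $x_B$. Then $\Omega_v\cap\{\lambda_v=\lambda\}\subset\mathcal R^S_\lambda$.

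Use Lemma 3.1, Lemma 2.1 on dyadic spatial shells, and the bound $H(R_k)\le C2^kH(\ell)$. With (3.1), these give, for every $q$,
$$
\pi_\lambda:=\mathbb P(\mathcal R^S_\lambda)+\mathbb P(\mathcal R^W_\lambda)\le C\lambda^{3-q}+C\lambda_*^4\epsilon^3. \tag{3.4}
$$

Group the sources born by time $t$ into *particles* according to the value of $S_z(t)$. Regard each later source as a separate particle. The particle containing $z$ starts following $W$ at $e_z$. Put $m=\ell/(20\lambda)\ge1$.

**Claim.** *Suppose that $\Omega_v$ holds, that $\lambda\ge\lambda_v$, and that the steps preceding $v$ have a continuation outside $\mathcal R^S_\lambda$. Then $G_\lambda=0$ off $\mathcal R^W_\lambda$. This remains true if some particles born by time $t$ with $\|e_z-v\|\le m$ are restarted from arbitrary points of $v+[-m,m]\times[0,m^2]$.*

To prove this, note first that $\lambda>\lambda_v$. The families of tests behind $g_\lambda$ and $g_{\lambda/2}$ differ only in tests with $2^k\ge\lambda$ and origin within $4\lambda\ell$ of $v$. Their records agree unless a test $(z,k)$ used by $G_\lambda$ fails, where $2^k\ge\lambda/2$ and $\|z-v\|\le350\lambda\ell$. We show that every such test succeeds. Write $z=(x_z,t_z)$, $T=T_k(z)$ and $R=R_k(z)$.

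Suppose first that $z$ belongs to a restarted particle and that the query time is after $t$. Then $(*)$ gives $2^k\le\lambda$, so $2m\le R/8$ and $m^2\le T/100$. In this case put $I=[t,t+m^2]$. In all other cases put $I=[t,t+1]$.

Choose an integer $u$ such that $[u,u+T/3]$ lies in $[t_z+T,t_z+2T]$ and is disjoint from $I$. Apply (i) to the discrete and Brownian parts of the path from $z$, and allow $2m$ for a restart. This shows that the path is within $R/2$ of $x_z$ at time $u$. During $[u,u+T/3]$, this path and the paths born in that interval all follow the same web. By (ii), the path merges there with a candidate. If this happens before time $t$, the two sources belong to the same particle, so a restart does not separate them. The test succeeds, and the claim follows.

**Step 4: Applying Lemma 2.4.** Condition on $\mathcal F_v$. Discard the particles that contain no source of $Z^\lambda$ and on which $G_\lambda$ does not depend. By $(*)$, every remaining particle starting within $\ell$ of $v$ contains a source of $Z^\lambda$. The step at $v$ has no effect on $G_\lambda$ unless one of these particles starts at $v$. In that case we take it as the distinguished particle.

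Define the following quantities, with empty minima equal to $\infty$.

- $d_1\le d_2$ are the two smallest values of $\|e_z-v\|$ among the other particles that are born by time $t$ and meet $Z^\lambda$.
- $d_0$ is the distance from $v$ to the sources of $Z^\lambda$ born after $t$.
- $t+\theta^2$ is the first query time after $t$ among the tests with origin in $Z^\lambda$ and $2^k\le\lambda$.

All of them are at least $1$. Set
$$
\Theta=\min\{m,\ \theta\vee(d_0\wedge d_1)\},\qquad \rho=\min\{\Theta,d_0,d_2\}.
$$
Assumption 1 of Lemma 2.4 holds by definition. If $\theta\ge\Theta$, the first alternative of assumption 2 holds by $(*)$. If $\theta<\Theta$, then $\rho=\Theta\le d_1$, which is the second alternative.

Under the hypothesis of the claim, assumption 3 holds with $\mathcal R=\mathcal R^W_\lambda$. Otherwise $\mathcal R^S_\lambda$ is certain to occur, and we take $\mathcal R$ to be the whole space. In both cases
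$$
\pi^{\eta/2}\le J:=\mathbf 1_{\mathcal R^S_\lambda}+\mathbb P(\mathcal R^W_\lambda\mid\text{design})^{1/40}.
$$
Note that $J$ does not depend on $v\in B$.

Let $\bar x_z$ be the space coordinate of $e_z$. Define two finite measures, acting on functions $F$ of $v$, $S$ and the design, by
$$
\mu_1[F]=\ell^{-2}\,\mathbb E\sum_{v\in B}\sum_{z_1\in Z^\lambda}\mathbf 1\{S_{z_1}(t)=x\}\,F,
$$
$$
\mu_2[F]=\mathbb E\sum_{v\in B}\sum_{z_1,z_2\in Z^\lambda}\mathbf 1\{S_{z_1}(t)=x\ne S_{z_2}(t)\}\,\kappa(\bar x_{z_2}-x)\,F.
$$
The inner sums are over sources born by time $t$. By Lemma 2.4, the contribution of $G_\lambda$ to the sum over $v\in B$ in (3.3) is at most
$$
\frac C\ell\,\mu_1\Big[\Big(\frac\ell\rho\Big)^{2+\eta}\frac\ell\Theta\,J\Big]+\frac C\ell\,\mu_2\Big[\Big(\frac\ell\rho\Big)^{\eta}\frac\ell\Theta\,J\Big]+2\ell^2H(m)\,\mu_1[1]. \tag{3.5}
$$

**Step 5: Summation.** Write $F\preceq F'$ if $F\le C\lambda^aF'$, where $a$ is an absolute constant that does not depend on $\gamma$ or $q$.

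Sites belong to $Z^\lambda$ independently, each with probability $\preceq\ell^{-3}$. Hence $N=|Z^\lambda|$ satisfies $\mathbb EN^4\preceq1$. The block has at most $C\ell^3$ sites. Lemma 2.3(a), with $T=C\lambda^2\ell^2$, gives $\mu_i[1]\preceq1$ and, for $r\ge1$,
$$
\mu_1(d_1\le r)\preceq(r/\ell)^2,\qquad \mu_1(d_2\le r)\preceq(r/\ell)^3,\qquad \mu_2(d_2\le r)\preceq r/\ell .
$$

Given $S$ and all the sources, the probability of $\{\theta\le r\}$ is $\preceq N(r/\ell)^2$. Now condition only on $S$ and on at most two specified sites, with times at most $t$, belonging to $Z^\lambda$. The events $\{\theta\le r\}$, $\{d_0\le r\}$ and $\{\theta\vee d_0\le r\}$ then have probabilities $\preceq(r/\ell)^2$, $(r/\ell)^3$ and $(r/\ell)^5$, respectively.

For $r<m$, the event $\{\Theta\le r\}$ requires both $\theta\le r$ and $d_0\wedge d_1\le r$. It follows that
$$
\mu_1(\rho\le r)\preceq(r/\ell)^3,\quad \mu_1(\Theta\le r)\preceq(r/\ell)^4,\quad \mu_2(\rho\le r)\preceq r/\ell,\quad \mu_2(\Theta\le r)\preceq(r/\ell)^2. \tag{3.6}
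$$
For $r\ge m$ these bounds follow from $\mu_i[1]\preceq1$.

The random variables whose means are $\mu_1[1]$ and $\mu_2[1]$ have second moments $\preceq1$. The first is at most $CN$, and for the second we use Lemma 2.3(b). By the Cauchy–Schwarz inequality,
$$
\mu_i[J^{20}]\preceq(\mathbb EJ^{40})^{1/2}\le C\pi_\lambda^{1/2}.
$$

Apply Hölder's inequality to the three factors in each integral in (3.5). For $\mu_1$ use the reciprocal exponents $(0.69,\,0.26,\,0.05)$. For $\mu_2$ use $(0.35,\,0.6,\,0.05)$. The required moments are $\preceq1$ by (3.6), because
$$
2.05/0.69<3,\qquad 1/0.26<4,\qquad 0.05/0.35<1,\qquad 1/0.6<2.
$$
Also $\ell^3H(m)\preceq\epsilon^3$, by (3.1). Thus (3.5) is at most
$$
C\ell^{-1}\lambda^a\big(\pi_\lambda^{1/40}+\epsilon^3\big).
$$
Insert (3.4). Choose $q$ large and $\gamma$ small, both in terms of the absolute constant $a$. The sum over $\lambda\le\lambda_*$ is then at most $C/\ell$. This proves $(A_3)$, and with it Theorem 1.1(a). ∎

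### 3.5 The lower bound

Since $\psi_\delta$ is nonincreasing, it suffices to prove Theorem 1.1(b) for small $\epsilon\ge\delta^{1/4}$. Let $Q=[-n,n]\times[0,n^2]$.

On the event $\{d_{\mathcal H}(\mathcal X_\delta,\mathcal W)\le\epsilon\}$, every walk has a partner in $W$ at rescaled distance at most $\epsilon$. Extend the partner as a constant before its starting time. It is then within $C_2\epsilon n$ of the walk whenever the walk is in $Q$. Put $\ell=\lceil C_3\epsilon n\rceil$, where $C_3>3C_2$ is a large constant.

The set $Q$ contains at least $c\epsilon^{-3}$ disjoint translates of the box in Lemma 2.5. The corresponding events are independent, so one of them occurs with probability at least $c\min\{1,\delta\epsilon^{-4}\}$. Both walks in such an event move by at least $\ell$ during their first $\ell^2$ steps. Their partners must therefore have started by the end of those steps. The partners are strictly ordered at that time, and strictly ordered in the opposite way later. This is impossible in $W$. Hence
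$$
\psi_\delta(\epsilon)\ge c\min\{1,\delta\epsilon^{-4}\}. \tag{3.7}
$$

Next, some site $z\in Q$ has $|Y_z|>\ell$ with probability at least $c\min\{1,n^3\mathbb P(|Y|>\ell)\}$. This step changes the hyperbolic tangent of the rescaled walk by at least $cC_3\epsilon$. For large $C_3$, the partner must then move by at least $c\epsilon n$ within one unit of time, starting from a point of $[-2n,2n]\times[0,2n^2]$. By the Brownian part of Lemma 2.1, $W$ contains such a path with probability at most $Cn^3e^{-c\epsilon^2n^2}\le\delta^2$. Therefore
$$
\psi_\delta(\epsilon)\ge c\min\{1,n^3\mathbb P(|Y|>\ell)\}-\delta^2 .
$$
The right side of (3.7) is at least $c\delta$. Averaging the two bounds proves Theorem 1.1(b). ∎

## 4. Further Results

### 4.1 The Prokhorov distance and the typical distance

**Proof of Theorem 1.2.** Part (a) follows from Theorem 1.1(b), with $\epsilon$ a small multiple of $\delta^{1/5}$.

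Put $r=(p-3)/(p+1)$. If $\mathbb P(|Y|>y)=O(y^{-p})$ with $3<p\le4$, then $H(y)\le Cy^{-p}$. Theorem 1.1(a) gives
$$
\psi_\delta(\epsilon)\le C\delta^{p-3}\epsilon^{-p}+C\epsilon^2 .
$$
For small $\delta$, this is at most $\epsilon$ when $\epsilon$ is a large multiple of $\delta^r$.

Conversely, suppose that $\Delta_\delta<A\delta^r$ for all small $\delta$. Theorem 1.1(b) gives $\mathbb P(|Y|>CA\delta^{r-1})\le CA\delta^{3+r}$. Since $(3+r)/(1-r)=p$, this proves (b).

For (c), it remains to apply Theorem 1.1(b) with $\epsilon$ a small multiple of $\delta^r$. ∎

The Prokhorov distance requires the probability of failure to be as small as the error itself. If a fixed small probability of failure is allowed, the exponent changes from $1/5$ to $1/4$. Substituting into Theorem 1.1 gives the following.

**Corollary 4.1.** *Suppose either that $p=4$ and $\mathbb P(|Y|>y)=O(y^{-4})$, or that $3<p<4$ and $\mathbb P(|Y|>y)\asymp y^{-p}$. There are $c,C>0$ such that for every $A\ge1$,*
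$$
cA^{-p}\le\liminf_{\delta\to0}\psi_\delta(A\delta^{1-3/p})\le\limsup_{\delta\to0}\psi_\delta(A\delta^{1-3/p})\le CA^{-p}.
$$

Our method does not identify the leading constants. For tails that oscillate between different powers, the two bounds of Theorem 1.1 need not match at every $\delta$.

### 4.2 Convergence under a third moment

In [5, 14], the supremum in the definition of $d$ is taken over all times. Call the resulting distances $d'$ and $d'_{\mathcal H}$. Since $d'\ge d$, our lower bounds hold for $d'_{\mathcal H}$ too. We claim the sharp upper bounds only for $d_{\mathcal H}$, but convergence itself transfers.

**Corollary 4.2.** *If $\mathbb E|Y|^3<\infty$, then $\mathcal X_\delta$ converges in distribution to $\mathcal W$, both for $d_{\mathcal H}$ and for $d'_{\mathcal H}$.*

**Proof.** Since $y^3H(y)\to0$, Theorem 1.1(a) gives $\limsup_{\delta\to0}\psi_\delta(\epsilon)\le C\epsilon^2$ for every $\epsilon\in(0,1]$. Hence $\Delta_\delta\to0$.

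Let $T\ge1$. If $f$ starts by time $T$, then $d'(f,f')\le(1+T)\,d(f,f')$. If $f$ starts after $T$, it is within $d'$-distance $C\delta+2/T$ of the other web's path from a nearest site. Therefore
$$
d'_{\mathcal H}(\mathcal X_\delta,\mathcal W)\le(1+T)\,d_{\mathcal H}(\mathcal X_\delta,\mathcal W)+C\delta+2/T .
$$
Let $\delta\to0$ and then $T\to\infty$. ∎
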